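# Braid-move distance is hard to approximate, and mutation distance is PSPACE-complete from rank four on

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marc recently proved that the braid-move distance of two wiring diagrams is NP-hard to compute. We show that it is NP-hard even to distinguish pairs whose distance equals their Hamming distance from pairs whose distance is larger by a constant factor. The same holds in the higher Bruhat orders $B(n,k)$ for every fixed $k\ge2$.

For uniform oriented matroids, we show that reachability and distance in the mutation graph are PSPACE-complete in every fixed rank $r\ge4$. The proof constructs a rank-4 chirotope with signs that no sequence of mutations can change. Thus the connectivity conjecture of Cordovil and Las Vergnas, recently refuted in ranks at least 7, fails in every rank at least 4.

## 1. Introduction

**Wiring diagrams and braid moves.** A wiring diagram is a simple marked arrangement of $m$ pseudolines, or equivalently a commutation class of reduced words of the longest permutation in $S_m$. It is determined by the orientations of its triples of wires, and a braid move reverses one orientation. The resulting graph is the higher Bruhat order $B(m,2)$ [FW, Zi]. Let $D$ be the set of triples on which two diagrams differ. Their distance $d_B$ is at least $|D|$, and $d_B-|D|$ is called the *excess*. The same terms apply in $B(n,r-1)$, whose elements are the signotopes of rank $r$.

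**Related results.** Positive excess occurs on six wires [BFRR]. Marc [Ma] proved that deciding $d_B\le K$ is NP-complete in $B(n,k)$ for every fixed $k\ge2$, and that the excess is hard to approximate within some constant factor. On his instances the distance itself is $(1+o(1))|D|$. He asked whether pairs of excess zero can be recognized in polynomial time.

**Results for wiring diagrams.** Write $\widehat u$ for the chirotope obtained from a signotope $u$ by adding an element at infinity.

**Theorem A.** *For every fixed $r\ge3$ there is $\varepsilon>0$ such that, given distinct $u,v\in B(n,r-1)$, it is NP-hard to distinguish*
$$d_B(u,v)=|D|\qquad\text{from}\qquad d_B(u,v)\ge(1+\varepsilon)|D|.$$
*The same holds for the mutation distance of $[\widehat u]$ and $[\widehat v]$.*

So recognizing excess zero is NP-complete. Unless P = NP, the distance has no polynomial-time approximation scheme, and the excess cannot be approximated within any factor. The construction also shows that $u\mapsto\widehat u$ can decrease distances (Proposition 5.4).

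**Oriented matroids.** The mutation graph $\mathcal G_{n,r}$ has the uniform oriented matroids of rank $r$ on $[n]$ as vertices. Two are adjacent if they have chirotopes that differ in one basis. Cordovil and Las Vergnas conjectured that this graph is always connected (see [RS]). This is true for $r\le3$ (see [GK]), and Gu and Knauer [GK] disproved it for $r\ge7$. Marc showed that deciding whether the distance is at most a binary number $K$ is NP-complete for $r=3$ and NP-hard for $r\ge4$. We settle the remaining ranks for both questions.

**Theorem B.** *For every $r\ge4$ and all sufficiently large $n$, the graph $\mathcal G_{n,r}$ has a component without realizable oriented matroids. In particular it is disconnected.*

**Theorem C.** *Fix $r\ge4$. It is PSPACE-complete to decide whether two vertices of $\mathcal G_{n,r}$ lie in the same component, and to decide whether their distance is at most $K$, with $K$ in binary. Some components have diameter $2^{n^{\Omega(1)}}$. The same holds in corank $r$.*

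Together these results answer the four questions in [Ma, Sect. 9], the third under the assumption NP $\ne$ PSPACE.

**Ideas.** In Part I, the crossing of two nearly parallel wires travels between two gadgets, much like the beads of [Ma]. All gadgets lie on two vertical lines. Taking many copies of these lines makes every detour expensive.

In Part II the elements are the edges of a graph, and each $K_4$ imposes a not-all-equal condition on its triangles. Liu [Li] used this condition to disconnect a flip graph of zonotopal tilings, where the structure at infinity is fixed in advance. In a mutation graph nothing is fixed, and our main task is to make all the required signs hold each other in place. A colouring construction of Hodkinson and Otto [HO] keeps this system finite. Disconnecting a mutation graph by a self-sustaining set of signs is also the strategy of [GK], whose construction is different. Our PSPACE reduction follows the pattern of constraint logic [HD].

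**Organization.** Section 2 fixes notation, and Sections 3–5 prove Theorem A. Sections 6–8 prove Theorems B and C in rank 4, and Section 9 raises the rank.

# Part I. Wiring diagrams

## 2. Chirotopes and walks

A *uniform chirotope* of rank $r$ is an alternating sign map $\chi$ on $r$-tuples of distinct elements. For every $(r-2)$-tuple $\sigma$ and four further elements $a,b,c,d$, it must satisfy:
$$\chi(a,b,\sigma)\chi(c,d,\sigma),\quad-\chi(a,c,\sigma)\chi(b,d,\sigma),\quad\chi(a,d,\sigma)\chi(b,c,\sigma)\quad\text{are not all equal.}\tag{GP}$$
We call $(\sigma;a,b,c,d)$ a *relation*; it involves six bases. We use two standard facts [BLSWZ].

**(R1)** The contraction by $\sigma$ has rank 2 and is realized by vectors in the plane. Hence, if the signs among some of its elements are fixed, the possible sign patterns of one further element are those obtained by rotating a vector around the origin.

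**(R2)** The four elements of a relation therefore have a cyclic order on a projective line. The two bases given by non-consecutive pairs are its *diagonals*. By (GP), the sign of a diagonal is forced by the other five signs.

A *walk* is a sequence of chirotopes in which each step flips one basis. Let $\tilde d$ be the least length of a walk. The mutation distance of $[\chi]=\{\pm\chi\}$ and $[\psi]$ is $\min\{\tilde d(\chi,\psi),\tilde d(\chi,-\psi)\}$.

For a signotope $u$, the chirotope $\widehat u$ equals $u$ on the bases avoiding the new largest element $\infty$, and is $+$ on the others. Walks of signotopes correspond exactly to walks of such chirotopes that flip no basis through $\infty$ (see [Ma, Prop. 6.8]).

A walk between chirotopes that differ on $D$ must flip each basis of $D$. Call a basis *wasteful* if it lies in $D$ and is flipped more than once, or lies outside $D$ and is flipped at all. By parity, a walk of length $|D|+X$ has at most $X/2$ wasteful bases.

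## 3. The gadgets

A *network* is an oriented simple bipartite graph with vertex classes 0 and 1. Its vertices, called *sites*, are of two kinds.

- A *hub* has a prescribed linear order on its arcs.
- A *gate* has three arcs $e_0,e_1,e_2$, where $e_0$ is its only incoming or its only outgoing arc.

An *event* is an arc together with one of its ends. A *schedule* is a linear order of the events such that:

- the tail event of each arc precedes its head event;
- the events at each hub follow the order of the hub;
- at each gate, the event of $e_0$ lies between the other two.

Each arc $e$ will carry two wires $e^+,e^-$. Near a site these wires are straight. Their slope depends only on $e$, and different arcs have different slopes. Each wire is then specified by its *height* on the vertical line through the site. The *bit* $z_e$ at this site is 0 if $e^+$ is above $e^-$, and 1 otherwise.

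The *critical forms* of a site are the differences of two heights, and the linear forms in the heights that express concurrency of three wires of distinct arcs. They are pairwise non-proportional. A *link* is a condition $a<b$, meaning that wire $a$ is below wire $b$.

**Lemma 3.1.** *Every site has a set of links and initial and final heights with the following properties.*

(a) *The links hold at both ends. All bits are initially 0 and finally 1.*

(b) *For each order of its events allowed in a schedule, there is a path from the initial to the final heights that changes the bits in this order. Along it each critical form vanishes at most once, and no two vanish simultaneously.*

(c) *Consider any linear order of the wires that satisfies the links. At a hub with arcs $e_1,\dots,e_d$ in order, $z_{e_1}\ge\dots\ge z_{e_d}$. At a gate, it is impossible that all incoming bits are 0 and all outgoing bits are 1.*

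*Proof.* At a hub, give $e_i^+$ the height $i-\tau$ and $e_i^-$ the height $\tau-i$, for $0\le\tau\le d+1$. Translate this segment by a small generic vector. The links are $e_i^+<e_{i+1}^+$ and $e_{i+1}^-<e_i^-$. Then (a) and (b) are immediate. If $z_{e_{i+1}}=1$, then $e_i^+<e_{i+1}^+<e_{i+1}^-<e_i^-$, which gives (c).

At a gate, form the groups
$$A_0=\{e_0^-,e_1^-\},\qquad A_1=\{e_1^+,e_2^-\},\qquad A_2=\{e_2^+,e_0^+\}.$$
If $e_0$ is outgoing, the links are $e_0^-<e_1^-$, $e_1^+<e_2^-$ and $e_2^+<e_0^+$. Then $z_{e_1}=z_{e_2}=0$ implies $z_{e_0}=0$ by transitivity. If $e_0$ is incoming, reverse all three links. Then $z_{e_1}=z_{e_2}=1$ implies $z_{e_0}=1$. This proves (c).

Choose generic $H_0<H_1<H_2$ and give the three groups the heights
$$\cos\theta\,(H_0,H_1,H_2)\pm\sin\theta\,(0,1,0),\qquad 0\le\theta\le\pi.$$
Add small generic constant offsets to the six wires so that the links hold. The two paths have the same ends, and they change the bits in the orders $e_2,e_0,e_1$ and $e_1,e_0,e_2$.

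A critical form other than a link involves exactly one wire of some group. Before the offsets are added, it therefore equals $\alpha\cos\theta+\beta\sin\theta$ with $\alpha\ne0$, and has one simple zero. The offsets preserve this and separate the zeros. ∎

## 4. The construction

### 4.1. The two diagrams

Place the sites of class $j$ on the vertical line $V_j=\{x=j\}$, and extend each arc $e$ to a line $L_e$. Choose the positions so that no two of these lines are parallel and three are concurrent only at a common site. Let $R$ be a vertical line to the left of all crossings.

Replace $L_e$ by two *light* wires $e^\pm$ in a thin strip around it. In a small disc around each site, use a scaled copy of the gadget of Lemma 3.1. The wires $e^+$ and $e^-$ cross once, at their *twist*.

- In the diagram $S$, all gadgets have their initial heights, and each twist lies at the end of $L_e$ on the side of the tail.
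- In the diagram $T$, all gadgets have their final heights, and each twist lies at the opposite end.

Here "at the end" means beyond all crossings with $V_0$, $V_1$ and the other lines $L_f$, but to the right of $R$.

Finally, replace each of $R,V_0,V_1$ by $N$ very close copies, the *heavy* wires. Bend them so that they cross each other far above the light wires, in the same way in both diagrams.

For networks of bounded degree, the two sign vectors can be computed in time polynomial in $N$ and the size of the network. Indeed, the generic parameters can be chosen one at a time, each avoiding polynomially many values.

No triple in $D=D(S,T)$ has two heavy wires. If it has one, its two light wires share a site. So for a network of bounded degree with $k$ arcs,
$$|D|=O(kN+k^3).\tag{1}$$

**Proposition 4.1.** *If the network has a schedule, then $d_B(S,T)=|D|$.*

*Proof.* Advance the gadgets along the paths of Lemma 3.1(b), in the order of the schedule. A zero of a critical form that is not a bit either flips one light triangle, or moves one crossing over the $N$ copies of $V_j$.

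When the bit of $e$ is about to change, no crossing of two other wires lies between $e^+$ and $e^-$. We then slide their twist along $L_e$ through the site. After the head event we slide it on to its final position. Each twist moves in one direction only, because the tail event comes first.

A triple containing both $e^+$ and $e^-$ is flipped only when the twist passes the third wire. Every other flipped triple belongs to one critical form of one site. Thus no triple is flipped twice. ∎

### 4.2. The network of a formula

Feige [Fe] showed that the following is NP-hard for some $\eta>0$. The input is a CNF formula with three distinct variables in each clause and five occurrences of each variable. The task is to distinguish satisfiable formulas from those in which every assignment violates at least an $\eta$ fraction of the clauses.

Take such a formula with $M$ clauses. Create a hub for every literal. For each clause $C=\ell_1\vee\ell_2\vee\ell_3$, create two hubs $a_C,b_C$ and five gates:
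$$\{\ell_1,\ell_2\}\to a_C,\qquad\{a_C,\ell_3\}\to b_C,\qquad b_C\to\{\ell_i,\bar\ell_i\}\quad(i=1,2,3).$$
Each arrow denotes a gate that receives arcs from the hubs on its left and sends arcs to the hubs on its right. Gates have class 0 and hubs have class 1. Every hub lists its incoming arcs before its outgoing arcs. Put $N=M^2$, so that $|D|=O(MN)$ by (1).

**Lemma 4.2.** *If the formula is satisfiable, the network has a schedule.*

*Proof.* Each arc meets exactly one hub. List the arcs at the true literals, hub by hub, then the outgoing arcs of all hubs $b_C$, and then the arcs at the false literals.

Insert the two arcs of $a_C$ just after the earlier of $\ell_1,\ell_2$. Then insert the incoming arc of $b_C$ just after the earlier of $a_C,\ell_3$. Since $C$ has a true literal, this arc precedes the outgoing arcs of $b_C$.

All hub orders are respected, and at each gate $e_0$ lies between $e_1$ and $e_2$. Now replace each arc by its tail event followed by its head event. ∎

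## 5. Braid-move distance

We prove the lower bound for arbitrary walks of chirotopes. Fix a walk from $\widehat S$ to $\widehat T$. Choose one copy each of $R,V_0,V_1$, and suppose that no basis containing two chosen copies is flipped.

By (R1), each chirotope of the walk orders the light wires linearly along each chosen copy. So the bits are defined at all times. The *time* of an event is the first step that changes its bit. Call a site *clean* if no wasteful basis consists of a chosen copy and two wires of arcs at that site.

**Lemma 5.1.** *At a clean hub the events follow the order of the hub. At a clean gate some incoming event precedes some outgoing event. If an arc has a clean end, its tail event precedes its head event.*

*Proof.* At a clean site the links always hold and each bit changes once. So the first two statements follow from Lemma 3.1(c).

For the third, contract $e^+$. The signs among the three chosen copies are fixed. By (R1), the bits of $e$ along $R,V_0,V_1$ never read $010$ or $101$. The bit on $R$ is constant: it is 1 if the tail is on $V_0$, and 0 if the tail is on $V_1$. In both cases the head bit cannot change first. ∎

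**Proposition 5.2 (lower bound).** *If every assignment violates at least $\eta M$ clauses, then $\tilde d(\widehat S,\widehat T)\ge|D|+\eta MN/10$.*

*Proof.* Consider a walk of length $|D|+X$. We may assume $X<N^2$. Choose the three copies uniformly at random.

Every flipped basis with two or more heavy wires is wasteful, so with probability greater than $1/2$ none of them contains two chosen copies. The expected number of wasteful bases consisting of a chosen copy and two light wires is at most $X/(2N)$. By Markov's inequality, some choice has no flipped basis of the first kind and at most $X/N$ wasteful bases of the second. For this choice at most $2X/N$ sites are not clean.

Declare a literal $\ell$ true if its last incoming event precedes the last incoming event of $\bar\ell$. Suppose that the five gates of a clause $C$ and all hubs adjacent to them are clean.

Apply Lemma 5.1 to the first two gates and the hubs $a_C,b_C$. For some $i$, an outgoing event of $\ell_i$ precedes all outgoing events of $b_C$. By the gate $b_C\to\{\ell_i,\bar\ell_i\}$, it then precedes an incoming event of $\ell_i$ or of $\bar\ell_i$. The first option contradicts the order of the hub $\ell_i$. Hence $\ell_i$ is true.

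Each site is relevant to at most five clauses. So at most $10X/N$ clauses are violated, which proves the claim. ∎

For higher ranks we use Marc's lift.

**Fact 5.3** ([Ma, Prop. 8.5 and its proof]). *Let $r\ge4$ be fixed, $c\ge r-3$, and $s,t\in B(m,2)$. There are lifts $Ls,Lt\in B(m+c,r-1)$, computable in time polynomial in $m+c$, with the following property. Put $h=|D(s,t)|$, $H=|D(Ls,Lt)|$, $\lambda=\binom c{r-3}$ and $\mu=\binom{c+m-3}{r-3}$. Then $H\le\mu h$ and*
$$\lambda\bigl(\tilde d(\widehat s,\widehat t)-h\bigr)\le\tilde d(\widehat{Ls},\widehat{Lt})-H\le d_B(Ls,Lt)-H\le\mu\bigl(d_B(s,t)-h\bigr).$$

*Proof of Theorem A.* Let $r=3$. Satisfiable formulas give $d_B=|D|$, by Lemma 4.2 and Proposition 4.1. The other instances give $d_B\ge\tilde d\ge(1+\varepsilon)|D|$ for a constant $0<\varepsilon\le1$, by Proposition 5.2 and (1). Moreover, $\widehat S$ and $-\widehat T$ differ on at least $N^3-|D|>2|D|$ bases when $M$ is large. So the same gap holds for the mutation distance.

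For $r\ge4$, take $c$ to be a large constant multiple of $m$. Then $\mu\le2\lambda$ and
$$\binom{c+m}r=\mu\binom{c+m}3\Big/\binom r3\ge4H.$$
Fact 5.3 preserves excess zero, and turns an excess of at least $\varepsilon h$ into one of at least $\varepsilon H/2$. The negative of the target is at distance at least $3H$. ∎

**Proposition 5.4.** *There are $S,T\in B(14,2)$ with $\tilde d(\widehat S,\widehat T)<d_B(S,T)$.*

*Proof.* Take a directed 4-cycle of hubs, each with its incoming arc first. Omit $R$ and put $N=3$.

For walks of signotopes, Lemma 5.1 applies with $\infty$ in place of $R$. Its conclusions cannot hold all around the cycle. So each of the nine choices of copies of $V_0,V_1$ has a wasteful basis whose heavy wires are chosen ones, and which has at least one heavy wire. Each basis serves at most three choices. Hence $d_B(S,T)\ge|D|+6$.

Now reverse the two arcs that run from class 1 to class 0, keeping the hub orders and heights. The new network has a schedule, with all events of class 0 first. Its diagrams arise from $S$ and $T$ by moving two twists to the opposite ends of their lines. On the named wires, each such move flips only the basis $\{e^+,e^-,\infty\}$. Proposition 4.1 gives $\tilde d(\widehat S,\widehat T)\le|D|+4$. ∎

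# Part II. Oriented matroids

## 6. Chirotopes on the edges of a graph

Let $G$ be a simple graph with generic points $f_v\in\mathbb R^4$ at its vertices, and put $x_{uv}=f_u-f_v$. The ground set is $E(G)$, with fixed reference orientations; reversing an edge negates signs. Angle brackets denote the span of the vectors $x_e$.

Four edges are linearly dependent exactly when they contain a cycle. A *cluster* is the set of all edges in the hyperplane spanned by a three-edge forest. Every dependent 4-set lies in a unique cluster. A cluster containing a cycle is either a triangle with a disjoint edge, or a connected subgraph on four vertices.

A *twist* of an oriented triangle $t$ is a nonzero vector $h_t\in\mathbb R^4/\langle t\rangle$, negated when the orientation is reversed. Up to positive scaling, twists of $t$ form a circle. A twist is *generic* if it lies in no hyperplane $\langle P\rangle$ of a cluster $P\supset t$.

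For a $K_4$ in $G$, take a nonzero linear form $p$ vanishing on its edges, and orient its four triangles as the boundary of a tetrahedron. The *sign* of a triangle $t$ in this $K_4$ is the sign of $p(h_t)$. The $K_4$ is *legal* if its four signs are not all equal. A triangle is *odd* in it if its sign differs from the other three.

**Lemma 6.1.** *Suppose that all twists are generic and all $K_4$'s are legal. Then there is a uniform chirotope $\chi$ of rank 4 on $E(G)$ that equals the sign of the determinant on forests and satisfies*
$$\chi(uv,vw,wu,e)=\operatorname{sgn}\det(x_{uv},x_{vw},h_{uvw},x_e).\tag{2}$$
*Call the chirotopes constructed in the proof* models*. If one twist moves around its circle and all $K_4$'s are legal at its generic positions, then any models of the initial and final twists are joined by a walk.*

*Proof.* For each cluster $P$, choose a linear form $p$ vanishing on $\langle P\rangle$ and a vector $q$ with $p(q)=1$. Choose numbers $\eta_{uv}=-\eta_{vu}$ on the edges of $P$, and write $\eta(C)$ for their sum along an oriented cycle $C$. We require that $\eta(t)$ has the sign of $p(h_t)$ for each triangle $t$, and that $\eta(C)\ne0$ for each 4-cycle.

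This is possible. The triangles of $P$ are linearly independent as cycles unless $P$ is a $K_4$. In that case their only dependence is that the four boundary triangles sum to zero, and the $K_4$ is legal.

Put $x_e^P=x_e+\epsilon\eta_eq$ for $e\in P$, and $x_e^P=x_e$ otherwise. For small $\epsilon$, the signs on forests do not change. On a dependent 4-set in $P$ with cycle $C$, the determinant of $x^P$ is a nonzero constant times $\epsilon\eta(C)$. Let $\chi$ be its sign. Then (2) holds.

*The condition (GP).* Project a relation $(\sigma;a,b,c,d)$ to $\mathbb R^4/\langle\sigma\rangle$. At most one of its four elements becomes zero. Such an element completes $\sigma$ to a triangle $t$, and we replace it by $\pm h_t$ according to (2). Now every nonzero $2\times2$ determinant has the sign prescribed by $\chi$.

If one of the three products in (GP) is nonzero, the Grassmann–Plücker identity supplies two products of opposite signs. Otherwise three of the vectors are parallel. A generic twist is not among them, so they lie with $\sigma$ in a cluster $P$. The fourth element either lies in $P$, or gives only forests in this relation. In both cases $x^P$ realizes all six signs.

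*Walks.* For fixed twists, moving $\eta$ along a generic segment flips one 4-cycle at a time. Thus all models are connected.

It remains to let $h_t$ cross one hyperplane $\langle P\rangle$, at a position $h^0$. By convexity we can choose a generic $\eta$ with $\eta(t)=0$ and the required signs on the other triangles of $P$. The perturbed vectors of $t$ then span a plane. Modulo this plane, the edges of $P\setminus t$ give distinct lines, all close to $h^0$.

Add a still smaller multiple of a vector $h$ near $h^0$ to one edge of $t$, and rotate $h$ across these lines. This flips the bases $t\cup\{e\}$, $e\in P\setminus t$, one at a time. It leads from a model on one side to a model on the other.

To check (GP) for the intermediate sign maps, repeat the argument above with $h^0$ as the twist of $t$. The only new case is that $h^0$ is parallel to two other vectors. These belong to $P$. The current perturbation of $P$ again realizes all six signs, since $h$ is close to $h^0$. ∎

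A *star* is a basis of four edges at one vertex. A *paw* $t+e$ is a triangle $t$ with a pendant edge $e$.

**Lemma 6.2 (odd triangles).** *Suppose that $123$ is odd in the $K_4$ on $\{1,2,3,4\}$, and put $C=\{12,23,34,14\}$. In a model:*

(a) *$123+34$ is a diagonal of a relation whose other bases are $C$ and paws of $134$ and $234$;*

(b) *$C$ is a diagonal of a relation whose other bases are $124+34$ and paws of $134$ and $234$.*

*All these paws lie in the $K_4$.*

*Proof.* Only the cycle sums of $\eta$ matter, so assume $\eta_{i4}=0$. Replacing $q$ by $-q$ if necessary, we have $\eta_{12},\eta_{23},\eta_{31}>0$. We work with the perturbed vectors and absorb $\epsilon$ into $\eta$.

Modulo $\sigma=\{23,34\}$, use the basis $x_{14},q$. The elements $13,14,12,24$ have slopes $-\eta_{31},\,0,\,\eta_{12}+\eta_{23},\,\infty$. This gives (a).

Modulo $\sigma=\{14,34\}$, use the basis $x_{24},q$. The elements $12,24,23,13$ have slopes $-\eta_{12},\,0,\,\eta_{23},\,\infty$. This gives (b). ∎

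## 7. Frozen bases

Let $\mathcal F$ be a set of bases of a chirotope. A member is *blocked in $\mathcal F$* if it is a diagonal of a relation whose six bases lie in $\mathcal F$. If all members are blocked, then no walk from this chirotope flips any of them, since the first such flip would contradict (R2). We construct such a set in a model.

### 7.1. Labels and seeds

A *labelled graph* has a unit vector $F_v\in\mathbb R^5$ at each vertex. It also has a vector $Y_t\in\mathbb R^5$, of length 1 or 0, at each oriented triangle. Reversing $t$ negates $Y_t$.

Given finitely many labels, fix a generic linear form $\lambda$ and identify its kernel with $\mathbb R^4$. To *realize* the graph, take $f_v$ generic and very close to $F_v/\lambda(F_v)$ in the hyperplane $\lambda=1$. Take $h_t$ generic and very close to $Y_t-\lambda(Y_t)f_u$, where $u\in t$. If $Y_t=0$, any generic twist is allowed. The required closeness depends only on the set of labels.

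Suppose that a $K_4$ has independent vertex labels, and let $L\ne0$ be a linear form vanishing on them. If $L(Y_t)\neq0$, its sign is the sign of $t$ in this $K_4$. Call the $K_4$ *safe* if $L(Y_t)$ takes a positive and a negative value on the boundary triangles. Safe $K_4$'s are legal in every realization.

The *pencil* of three vertices $b,c,c'$ with independent labels is the projective line of $\mathbb R^5/\operatorname{span}(F_b,F_c,F_{c'})$. In relations with $\sigma=\{bc,bc'\}$, an edge $bz$ takes the place of $F_z$ in this pencil, and the edge $cc'$ takes the place of $Y_{bcc'}$. When these places are distinct, the labels determine the cyclic order and all six signs. In this section we use only bases whose signs are determined by the labels.

Fix a small $\rho>0$. We require that for any $10^6$ proper subspaces of $\mathbb R^4$ or $\mathbb R^5$, some unit vector has distance greater than $\rho$ from all of them. A set of unit vectors is *fat* if it can be ordered so that each has distance at least $\rho$ from the span of its predecessors. Subsets of fat sets are fat. A *seed* is one of the following:

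- a star whose five vertex labels form a fat set;
- a paw $t+e$ whose four vertex labels, together with $Y_t$, form a fat set.

Take a star or paw $B$, and extend the labelled graph induced on its vertices by new vertices. The extension *supports* $B$ if all new $K_4$'s are safe and it has a set $\mathcal F\ni B$ of bases in which $B$ and all members other than seeds are blocked.

### 7.2. The two gadgets

**Lemma 7.1.** *Consider a star with centre $b$ and leaves $a_1,\dots,a_4$. Suppose that its five labels are independent and that any four of them are fat. Then it has a supporting extension with eight new vertices.*

*Proof.* All new vertices will be adjacent to $b$. One of them is a reference vertex $g$, whose label we also denote by $g$.

*Splitting.* Write a star at $b$ as an ordered list $(c_1,c_2,c_3,c_4)$. To *split* it, add a vertex $z$ such that the pencil of $b,c_3,c_4$ contains $c_1,z,c_2,g$ in this cyclic order. Its *children* are $(c_1,c_3,c_4,z)$ and $(c_2,c_3,c_4,z)$. The star is a diagonal of a relation whose other bases are the children and three stars containing $bg$.

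Split $(a_1,\dots,a_4)$ to depth three. This uses seven vertices. It produces eight terminal stars $(a,z_1,z_2,z_3)$, where $a$ is old and $z_i$ was added at depth $i$.

We choose the labels before choosing $g$. At each split take two candidates for $z$, one on each side of $c_1$ in the pencil, and continue with both. There are 42 candidates in total. We require each candidate to have distance greater than $\rho$ from every span of three earlier labels. To achieve this, first choose such a unit vector in the four-dimensional span of $b,c_1,c_3,c_4$, and then perturb it to the desired side. (Distance to a subspace is at least the distance to its projection into that span.)

Now choose $g$ at distance greater than $\rho$ from every span of four earlier labels. At each split, retain the candidate giving the required cyclic order. Any four of the retained labels are fat, and they remain fat when $g$ is added. In particular, all stars containing $bg$ are seeds.

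*Terminal stars.* For each terminal star add the edges $az_1,az_2,az_3,z_1z_3,z_2z_3$. Put $t=(b,a,z_3)$ and
$$Y_{baz_i}=Y_{az_3z_i}=Y_{z_3bz_i}=\begin{cases}g&i=1,\\-g&i=2.\end{cases}$$
These prescriptions agree on triangles shared by different terminal stars.

Let $L_i$ be a nonzero linear form vanishing on the labels of $t\cup\{z_i\}$. Choose a generic $Y_t$ with
$$L_1(Y_t)L_1(g)>0,\qquad L_2(Y_t)L_2(g)<0.$$
Then $t$ is odd in both $K_4$'s $t\cup\{z_i\}$, and its pencil has cyclic order $z_1,Y_t,z_2,g$.

Thus the terminal star and $t+bg$ are the diagonals of a relation. Its other bases are two stars containing $bg$ and the paws $t+bz_1$, $t+bz_2$. Lemma 6.2 blocks these two paws, and the 4-cycles it uses, by paws whose triangles have label $\pm g$. Those paws are seeds. Let $\mathcal F$ consist of the bases of all the relations used.

*The other $K_4$'s.* The only unlabelled new triangles have the form $a_ja_kz$ with $j<k$. If $z$ has depth 1 or 2, give this triangle the label $g$.

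A vertex $z_3$ of depth 3 has three old neighbours $b,a,a_4$. If they form a triangle, choose $Y_{aa_4z_3}=\pm g$ so that its sign in $\{b,a,a_4,z_3\}$ is opposite to that of the triangle $baz_3$. If $aa_4$ is an edge, they do form a triangle, so this labels all remaining triangles.

Every new $K_4$ not yet considered has one of the forms
$$\{b,z_i,a,a'\},\qquad\{z_3,z_i,a,a'\},\qquad\{z_i,a,a',a''\},\qquad i\in\{1,2\}.$$
Each contains two triangles $(x,y,a)$ and $(x,y,a')$, for suitable names of its vertices, with the same label $\pm g$. Exactly one of them has the boundary orientation, so the $K_4$ is safe. ∎

**Lemma 7.2.** *Every paw seed $t+bw$ has a supporting extension with at most 18 new vertices.*

*Proof.* Choose labels for new vertices $u,v$ so that the pencil of $t$ has cyclic order $w,u,Y_t,v$. As before, we can take each at distance greater than $\rho$ from all spans of three earlier vertex labels. Choose a unit vector $g$ at distance greater than $\rho$ from all spans of four vertex labels.

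Join $u$ and $v$ to the vertices of $t$. Label the six new triangles by $\pm g$ so that $t$ is odd in $t\cup\{u\}$ and in $t\cup\{v\}$.

Let $\sigma$ be the two edges of $t$ at $b$. Then $t+bw$ and $\sigma\cup\{bu,bv\}$ are the diagonals of a relation with four other bases. Two are the paws $t+bu$ and $t+bv$, which Lemma 6.2 reduces to seeds. The other two are the stars $\sigma\cup\{bw,bu\}$ and $\sigma\cup\{bw,bv\}$. Apply Lemma 7.1 to each of them, using disjoint sets of new vertices. ∎

All conditions on the new labels in these two proofs are open in the five vectors defining the seed. They prescribe signs of nonzero determinants, and strict lower bounds on distances from spans of independent sets. The fat 5-tuples form a compact set. Hence there is a **finite** set $X=-X$ such that every seed has a supporting extension with all new labels in $X$. We may enlarge $X$ to include $0$ and any finitely many other labels.

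### 7.3. Closing up

The gadgets create new seeds, which need support in turn. The next proof supplies this support in a finite graph. Its colouring is the one introduced in [HO].

**Proposition 7.3 (freezing).** *Let $H$ be a labelled graph on the vertices of a seed $B$. It is an induced subgraph of a finite labelled graph $H^+$ with the following properties.*

(a) *Every $K_4$ not contained in $H$ is safe.*

(b) *There is a set $\mathcal F\ni B$ of bases, with signs determined by the labels, all of whose members are blocked in $\mathcal F$.*

*Proof.* Include the labels of $H$ in $X$. Take a finite labelled graph $K\supset H$ with the following extension property. For each set $A$ of at most 22 vertices, every way of attaching a new vertex to $A$ with labels in $X$ is realized by a vertex outside $A\cup V(H)$.

Such a graph exists. Add $n$ vertices to $H$ and choose the new edges and labels independently at random. There are polynomially many requirements, and each fails with probability exponentially small in $n$.

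Call a $K_4$ of $K$ *bad* if it is neither safe nor contained in $H$. The vertices of $H^+$ are pairs $(v,\gamma)$, where $\gamma$ assigns a colour from $\{1,2,3\}$ to each bad $K_4$ containing $v$. For $v\notin H$ we allow every $\gamma$. For $v\in H$ we keep just one, chosen so that the at most three vertices of $H$ in a bad $K_4$ give it different colours.

Two pairs are *compatible* if their underlying vertices differ and they give different colours to every bad $K_4$ containing both. Join compatible pairs whose underlying vertices are adjacent, and inherit all labels. Since there are only three colours, no $K_4$ of $H^+$ lies over a bad one. This proves (a).

Call a set of pairwise compatible vertices *tame*. It induces a copy of its image in $K$, and $V(H)$ is tame. Let $A$ be tame with $|A|\le22$, and consider a one-vertex extension of it, with labels in $X$, that creates only safe $K_4$'s. Realize this extension by a vertex $v\in K\setminus H$.

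A bad $K_4$ containing $v$ has at most two vertices in the image of $A$, so a colour remains available for $v$. Thus the extension is realized by a tame set in $H^+$.

Adding vertices one at a time, we find a tame supporting extension for every seed on a tame set. All seeds in these extensions again lie on tame sets. The union of their sets of bases satisfies (b). ∎

**Corollary 7.4.** *For all sufficiently large $n$, there is a uniform chirotope of rank 4 on $n$ elements with a basis that no walk flips.*

*Proof.* Let $H$ consist of the four edges of a star seed. All $K_4$'s of $H^+$ are safe. Add any number of isolated edges, realize the graph and take a model. ∎

## 8. Rank four

The *solution graph* of a CNF formula joins satisfying assignments that differ in one variable. Gopalan, Kolaitis, Maneva and Papadimitriou [GKMP, Lemmas 3.6 and 3.7] proved two facts about it:

- deciding whether two solutions of a 3-CNF formula are connected is PSPACE-complete;
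- for even $k$, some 3-CNF formula with $k$ variables and $O(k^2)$ clauses has as its solution graph a path of length greater than $2^{k/2}$.

**Proposition 8.1.** *Given a 3-CNF formula in $k$ variables and two solutions $\alpha,\beta$, one can compute in polynomial time uniform chirotopes $\chi_\alpha,\chi_\beta$ of rank 4 such that:*

(a) *if $\alpha$ and $\beta$ are connected, then a walk joins $\chi_\alpha$ to $\chi_\beta$;*

(b) *a walk of length $\ell$ from $\chi_\alpha$ to $\chi_\beta$ yields a path of length at most $\ell+k$ from $\alpha$ to $\beta$;*

(c) *no walk joins $\chi_\alpha$ to $-\chi_\beta$.*

*Proof.* Delete tautological clauses, and repeat literals so that each clause has three occurrences.

*The graph.* Let $\Gamma$ have a vertex for each variable, clause and occurrence. Join each occurrence to its variable and its clause. Attach a private leaf, called a *stop*, to each variable and each occurrence.

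Form $G_0$ by adding two adjacent vertices $1,2$ joined to all of $\Gamma$. Since $\Gamma$ is bipartite, the $K_4$'s of $G_0$ are the sets $\{1,2,v,w\}$ with $vw\in E(\Gamma)$.

As labels we use the normalized vectors $(1,\theta,\theta^2,\theta^3,\theta^4)$, with the following parameters.

| Vertices | $\theta$ |
|---|---|
| $1$ and $2$ | 1 and 2 |
| stops of variables | 3 |
| stops of occurrences | 3 or 5, chosen below |
| variables | 4 |
| clauses | 6 |
| positive occurrences, by position in the clause | 7, 8, 9 |
| negative occurrences, by position in the clause | 10, 11, 12 |

Let $g$ be the vector with $\theta=13$. Take $\rho$ so small that any five of these vectors are fat. In the pencil of any three, the others appear in the cyclic order of their parameters.

For $vw\in E(\Gamma)$, label the triangles $1vw$ and $2vw$ by $\pm g$ so that they have the same sign in $\{1,2,v,w\}$. We may choose this common sign separately for each edge. Say that $v$ *claims* $vw$ if the triangle $12v$ also has this sign. The $K_4$ is legal exactly when the edge is not claimed by both ends.

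For a stop $s$, label $12s$ by $\pm g$ so that $s$ claims its edge. For all other $v\in\Gamma$ put $Y_{12v}=0$; these are the twists that will move.

*The states of a vertex.* As the twist of $12v$ runs around its circle, $v$ claims $vw$ on a half-circle whose ends correspond to $w$ in the pencil. The common sign on $vw$ selects one of the two possible half-circles. If $v$ has a stop, legality confines its twist to the half-circle on which it does not claim the stop edge. We arrange the following behaviour.

- A **variable** starts its allowed half-circle claiming exactly its negative occurrence edges. It then acquires all positive ones, and afterwards releases all negative ones. This is achieved by choosing the signs on its edges.
- A **clause** claims one or two of its three edges, and all six such states occur. Again we choose the signs on its edges, so that the two missing patterns are "none" and "all".
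- An **occurrence** has the three states "clause edge only", "both edges" and "variable edge only", in this order. The signs on these two edges are already fixed. Its circle has four sectors, and the two sectors with exactly one claim are antipodal. One of the parameters 3 and 5 puts its stop in this pair of sectors. The sign on the stop edge then selects the half-circle containing "both edges".

*Freezing.* Consider the following seeds:

- all paws of $1vw$ and $2vw$ inside $\{1,2,v,w\}$;
- the paw $12s+sv$, for each stop $s$ with neighbour $v$;
- all stars $\{v1,v2,vw,vw'\}$, where $w,w'$ are neighbours of $v$ in $\Gamma$ with different labels.

For each seed, glue a private copy of $H^+$ to $G_0$ along the subgraph $H$ induced by its vertices. Only finitely many labelled graphs $H$ occur. So the resulting graph $G$ has polynomial size, and its labels come from a fixed finite set. Every $K_4$ outside $G_0$ lies in one copy and is safe. It therefore remains legal when the twists of the triangles $12v$ with label 0 move.

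A rational realization can be found in polynomial time. Choose its coordinates successively in fixed small intervals, avoiding the zeros of polynomially many polynomials of bounded degree. Each cluster has at most six edges, so a model can also be computed in polynomial time.

To define $\chi_\alpha$, put each variable at an end of its half-circle. It claims exactly the edges to the occurrences that are false under $\alpha$. Each clause claims the edge to one true occurrence, which claims only its variable edge. Every other occurrence claims only its clause edge. All $K_4$'s are legal; let $\chi_\alpha$ be a model. Define $\chi_\beta$ in the same way, changing only the moving twists.

The frozen bases have the same signs in both chirotopes. This proves (c).

*Proof of (a).* A clause can transfer its claim from one true occurrence to another. First the new occurrence changes to "variable edge only". Then the clause acquires the new edge and releases the old one. Finally the old occurrence changes to "clause edge only".

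Suppose that changing a variable $x$ gives another solution. Every clause claiming an occurrence of $x$ has a true occurrence of another variable, so we transfer all these claims. The twist of $x$ can now traverse its half-circle.

Repeat this along a path from $\alpha$ to $\beta$, and finally adjust the claims and twists to those of $\chi_\beta$. All $K_4$'s stay legal, so Lemma 6.1 supplies a walk.

*Proof of (b).* In an arbitrary chirotope reached from $\chi_\alpha$, read the claim of $v$ on $vw$ from the sign of the paw $12v+vw$. By (2), this agrees with the definition for models.

No edge is claimed by both ends. Indeed, apply Lemma 6.2 with $3=v$ and $4=w$, to a state of this $K_4$ in which $w$ claims the edge and $v$ does not. The paws of $1vw$ and $2vw$ are frozen. By (R2), the claim of $w$ forces the sign of the 4-cycle, and this forces $v$ not to claim. In particular, stop edges are claimed only by their stops.

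Next apply (R1) with $\sigma=\{v1,v2\}$. The stars are frozen. So on any three edges at $v$ leading to differently labelled vertices, the claims agree with some position of the twist. This has three consequences.

- Each clause claims an edge.
- Each occurrence claims its clause edge or its variable edge.
- Each variable claims at least one edge from every pair consisting of a positive and a negative occurrence edge.

Declare a variable true if it leaves a positive edge unclaimed, false if it leaves a negative edge unclaimed, and undecided otherwise. The third consequence makes this well defined. A clause claims the edge to some occurrence. That occurrence must claim its variable edge, which the variable therefore leaves unclaimed. Hence every completion of this partial assignment is a solution.

Each flip changes at most one claim. Start with $\alpha$, and change a variable whenever it becomes decided with the opposite value. At the end, change the undecided variables to agree with $\beta$. This is a path of solutions of length at most $\ell+k$. ∎

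## 9. Higher ranks

Let $v$ be a uniform chirotope of rank $r$ on an ordered set $\Omega$, and add a new least element $\ell$. Define
$$v'(z_0,z_1,\dots,z_r)=v(z_1,\dots,z_r)\qquad(z_0<z_1<\dots<z_r).$$
For signotopes this is Rambau's expansion, used in [Ma]. For chirotopes it is a union with a matroid of rank one in the sense of Lawrence and Weinberg (see [BLSWZ, Sect. 7.6]). We need that it respects connectivity.

**Lemma 9.1.** *The map $v'$ is a uniform chirotope with $v'/\ell=v$. If $v$ and $u$ are joined by a walk, so are $v'$ and $u'$.*

*Proof.* Suppose that $u$ arises from $v$ by flipping $B=\{b_1<\dots<b_r\}$. For $d\in\Omega\setminus B$ put $s(d)=v(d,b_2,\dots,b_r)$. For every $c\in B$ and $b,d\in\Omega\setminus B$, with $\sigma=B\setminus c$, we have
$$v(b,\sigma)v(d,\sigma)=s(b)s(d).\tag{3}$$
To see this, consider the relation $(B\setminus\{c,c'\};b,d,c,c')$. It satisfies (GP) for both signs of $B$, so its other two terms are opposite. This says that the left side of (3) is the same for $c$ and $c'$.

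Let $Y$ be the set of elements below $b_1$, including $\ell$. Choose $v_y\in\{v,u\}$ for each $y$, and put $w(y,z_1,\dots,z_r)=v_y(z_1,\dots,z_r)$ when $y$ is the least entry. Only the choices on $Y$ matter. Impose the following condition.

$(*)$ The choice $v_y$ is constant on a nonempty initial segment of $Y$, and $v_y(B)=-s(y)$ on the rest of $Y$.

We check (GP) for $w$ at $(\sigma;a,b,c,d)$, where $a<b<c,d$. Let $m<m'$ be the two least elements in the relation.

*Case 1: $m\in\sigma$.* The relation is one of $v_m$.

*Case 2: $m=a$ and $m'\in\sigma$.* Up to a common sign, the three terms are those of $(\sigma\setminus m';m',b,c,d)$. The factors containing $m'$ are evaluated in $v_a$, and the others in $v_{m'}$. If $m'\in Y$, no factor of the first kind is $B$. Otherwise no factor of the second kind is $B$. So all factors can be evaluated in one chirotope.

*Case 3: $m=a$ and $m'=b$.* The terms are
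$$v_a(b,\sigma)w(c,d,\sigma),\qquad-v_a(c,\sigma)v_b(d,\sigma),\qquad v_a(d,\sigma)v_b(c,\sigma).$$
The last two are opposite unless $v_a\ne v_b$ and, after possibly exchanging $c$ and $d$, $B=\sigma\cup\{c\}$. In that situation $a,b\in Y$, and $(*)$ gives $v_b(B)=-s(b)$.

Also $w(d,B)=-s(d)$. This follows from $(*)$ if $d\in Y$, and from the definition of $w$ otherwise. By (3), $v(b,\sigma)w(d,B)=v_b(B)v(d,\sigma)$. Thus the first and third terms are opposite.

So $w$ is a chirotope. When all $v_y$ equal $v$, the same check uses no mutation and shows that $v'$ is a chirotope. The identity $v'/\ell=v$ is immediate.

Start with $v_y=v$ on all of $Y$. Shrink the initial segment in $(*)$ one element at a time to $\{\ell\}$, change $v_\ell$ to $u$, and enlarge the segment again. Each step changes at most one basis, and we end at $u'$. ∎

Conversely, contracting $\ell$ maps a walk of rank $r+1$ to a walk of rank $r$ that is no longer, after repetitions are removed. It also commutes with negation.

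*Proof of Theorem B.* Apply the expansion $r-4$ times to the chirotope of Corollary 7.4. By contraction, the result $\chi$ has a basis that no walk flips. So $\chi$ is not joined to $-\chi$.

Any two realizable uniform chirotopes are joined by a walk, obtained by moving their vectors generically [RS]. In particular, each is joined to its negative. Hence the component of $[\chi]$ contains no realizable oriented matroid. ∎

*Proof of Theorem C.* Both problems lie in PSPACE. One guesses a walk step by step, keeping only the current chirotope and a counter, and applies Savitch's theorem.

By Proposition 8.1, Lemma 9.1 and contraction, the $(r-4)$-fold expansions of $\chi_\alpha$ and $\chi_\beta$ lie in the same component of the mutation graph exactly when $\alpha$ and $\beta$ are connected. This proves that reachability is PSPACE-hard. Taking $K=2^{\binom nr}$, which has polynomially many bits, proves the same for distance.

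For the long paths of [GKMP], Proposition 8.1 gives a finite distance of at least $2^{k/2}-k$ on $k^{O(1)}$ elements. Adding isolated edges to $G$ gives all large values of $n$. Duality of oriented matroids identifies $\mathcal G_{n,r}$ with $\mathcal G_{n,n-r}$ in polynomial time, which proves the corank statements. ∎

# Concluding remarks

## 10. Remarks and open problems

1. *Approximation.* Theorem A excludes an approximation scheme, but we do not know whether braid-move distance has a constant-factor approximation. A bound $d_B=O(|D|)$ would provide one.
2. *Small examples.* Proposition 7.3 uses compactness and a random graph, and its examples are very large. What is the least $n$ for which $\mathcal G_{n,4}$ is disconnected?
3. *Isolated vertices.* Our chirotopes have frozen bases, but we do not show that all their bases are frozen. The question of Gu and Knauer whether a uniform oriented matroid can have no mutation is not settled here.

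## References

[BLSWZ] A. Björner, M. Las Vergnas, B. Sturmfels, N. White, G. M. Ziegler, *Oriented Matroids*, 2nd ed., Cambridge University Press, 1999.

[BFRR] O. Bodini, T. Fernique, M. Rao, É. Rémila, Distances on rhombus tilings, *Theoret. Comput. Sci.* 412 (2011) 4787–4794.

[Fe] U. Feige, A threshold of ln n for approximating set cover, *J. ACM* 45 (1998) 634–652.

[FW] S. Felsner, H. Weil, Sweeps, arrangements and signotopes, *Discrete Appl. Math.* 109 (2001) 67–94.

[GKMP] P. Gopalan, P. G. Kolaitis, E. Maneva, C. H. Papadimitriou, The connectivity of Boolean satisfiability: computational and structural dichotomies, *SIAM J. Comput.* 38 (2009) 2330–2355.

[GK] Q. Gu, K. Knauer, Neither simpliciality nor mutation connectivity: conjectures of Las Vergnas and Cordovil–Las Vergnas fail, arXiv:2609.15850 (2026).

[HD] R. A. Hearn, E. D. Demaine, PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation, *Theoret. Comput. Sci.* 343 (2005) 72–96.

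[HO] I. Hodkinson, M. Otto, Finite conformal hypergraph covers and Gaifman cliques in finite structures, *Bull. Symbolic Logic* 9 (2003) 387–405.

[Li] G. Liu, A zonotope and a product of two simplices with disconnected flip graphs, arXiv:1605.02366 (2016).

[Ma] T. Marc, Computing distances in braid-move graphs, higher Bruhat orders, and oriented-matroid mutation graphs is NP-hard, arXiv:2610.03808 (2026).

[RS] J.-P. Roudneff, B. Sturmfels, Simplicial cells in arrangements and mutations of oriented matroids, *Geom. Dedicata* 27 (1988) 153–170.

[Zi] G. M. Ziegler, Higher Bruhat orders and cyclic hyperplane arrangements, *Topology* 32 (1993) 259–279.
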